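\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Cyl}{\mathit{Cyl}}
\newcommand{\SP}{\mathit{SP}}

\title{Vanishing of homotopy groups is hard to decide}
\author{Claude}
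\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we prove lower bounds for the problem of deciding whether $\pi_n(X)$ is zero, where the input is a simply connected finite complex $X$ and an integer $n$ in unary. For simplicial complexes, with all simplices listed, we show that there is no polynomial time algorithm unless $\mathsf{FPT}=\mathsf{W}[1]$, and we obtain a quasi-polynomial lower bound from the exponential time hypothesis. For cubical sets we show that the problem is $\mathsf{PSPACE}$-hard. These results are deduced from a construction of rationally contractible complexes in which an entire homotopy group is the first homology, modulo a prime, of the configuration graph of a rewriting system.
\end{abstract}

\tableofcontents

\section{Introduction}

The homology groups of a finite complex can be found from its boundary matrices in polynomial time. Homotopy groups are far less accessible, and no algorithm decides whether the fundamental group is trivial. For a simply connected finite complex $X$, Serre \cite{Ser53} proved that the groups $\pi_n(X)$ are finitely generated, and in 1957 Brown \cite{Bro57} gave an algorithm which computes them. Much later \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{CKMVW14a} showed that for each fixed $n$ this can be done in polynomial time.

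Lower bounds are known when $n$ is allowed to vary. In 1989, Anick \cite{Ani89} proved that computing the rank of $\pi_n(X)$ is $\#\mathsf{P}$-hard for simply connected $4$-dimensional CW complexes. His theorem was carried over to simplicial complexes in \cite{CKMVW14b}. With $n$ as the parameter, Matou\v{s}ek \cite{Mat13} showed that the computation is $\mathsf{W}[1]$-hard, and Skotnica \cite{Sko22} improved this to $\mathsf{W}[2]$-hardness. In all of these results the solution of a counting problem is recovered from the exact values of the ranks. They do not apply to the most basic question that one may ask about a homotopy group.\\[0.2cm]
\noindent{\bf The vanishing problem}\\
{\it Given a finite complex $X$, promised to be simply connected, and an integer $n\geq 2$ written in unary, decide whether $\pi_n(X)=0$.}\\[0.2cm]
Russold \cite{Rus26} has recently recorded as open the question whether non-vanishing is $\mathsf{NP}$-hard for simplicial complexes. He studies it for finite topological spaces, where the associated complex may be exponentially larger than the input. We know of no earlier result which rules out, under a standard hypothesis, a polynomial time algorithm for complexes whose cells are listed.

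We show that the vanishing problem is intractable in two such models. A simplicial complex is given by the list of {\it all} its simplices. A cubical set is given by the list of its non-degenerate cubes together with their faces. In both models homology is computable in polynomial time. Recall that the exponential time hypothesis (ETH) of \cite{IP01} implies that $3$-satisfiability in $v$ variables cannot be decided in time $2^{o(v)}$. Our first result is the following (cf. Theorem \ref{simplower}).

\begin{thma}
Consider the vanishing problem for simplicial complexes, and let $s$ denote the number of simplices.\\
\textup{(a)} With parameter $n$, the problem is $\mathsf{W}[t]$-hard for every $t$. In particular, it cannot be solved in polynomial time unless $\mathsf{FPT}=\mathsf{W}[1]$.\\
\textup{(b)} Under ETH, it cannot be solved in time $(s+n)^{o(\log (s+n))}$, nor in time $f(n)\,s^{o(\sqrt n)}$ for any computable function $f$.\\
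\textup{(c)} Every language which is decidable in space $O(\log^2 N)$ on inputs of length $N$ reduces to it in polynomial time.
\end{thma}

Products of high dimensional cells are inexpensive in cubical sets, and there the same construction gives a stronger conclusion (cf. Theorem \ref{cublower}).

\begin{thmb}
The vanishing problem for finite cubical sets is $\mathsf{PSPACE}$-hard. In particular, it is both $\mathsf{NP}$-hard and $\mathsf{coNP}$-hard.
\end{thmb}

Both theorems hold even if we are promised that all the homotopy groups of $X$ are finite $p$-groups, for a prime $p$ supplied with the input, and that $\pi_n(X)$ is either $0$ or $\Z/p$. Thus the difficulty is unrelated to ranks.

We point out two limitations. We do not prove $\mathsf{NP}$-hardness for simplicial complexes, so that this form of the question in \cite{Rus26} remains open, although Theorem A answers the question of tractability. Also, the dimension of our complexes grows like $\sqrt n$, whereas the earlier results on ranks hold in dimension $4$. Both have the same cause, which is explained in Remark \ref{dimension}.

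Theorems A and B rest on an exact calculation. A rewriting system $\RR$ (Definition \ref{rewriting}) describes the moves of a head along a tape. Its configurations on a tape of length $l$ are the vertices of a graph $\GG_l$, whose size is in general exponential in $l$. We realize the first homology of this graph as a homotopy group of a small complex (cf. Theorem \ref{htpy} and Theorem \ref{models}).

\begin{thmc}
Let $k\geq 2$ and let $\RR$ be a rewriting system such that $\GG_l$ is a forest for $l<k$. Put $n=(k+2)(k+6)+1$ and let $p$ be the least prime greater than $n$. There is a simply connected finite complex $X$, whose homotopy groups are finite $p$-groups, with the following properties.\\
\textup{(a)} $\pi_n(X)\cong H_1(\GG_k;\Z/p)$.\\
\textup{(b)} Up to homotopy, $X$ can be constructed as a cubical set in time $(k|\RR|)^{O(1)}$, and as a simplicial complex in time $(2^k|\RR|)^{O(1)}$.
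\end{thmc}

\noindent For example, from a graph one obtains a complex $X$ with $\pi_n(X)\cong(\Z/p)^c$, where $c$ is the number of its $k$-cliques (cf. Theorem \ref{clique}).

The proof has two parts. First, the rules of $\RR$ are imposed as quadratic relations in a module over the loop space homology of a product of two wedges, one for each side of the tape. The idea of encoding a computation in loop space homology is due to Anick \cite{Ani89}, and the use of a product of two free objects is familiar from Mihailova's construction in group theory \cite{Mih58}. Second, we have to ensure that nothing else contributes to $\pi_n(X)$, at any prime. For this the wedges are formed from highly connected Moore spaces. The loop space homology is then confined to narrow bands of degrees, and a cycle in $\GG_k$ produces a class exactly one degree above a band. Since $p$ is large, the homotopy group in this degree can be read off from homology.\\

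\noindent{\bf Organization of the paper} : In \S \ref{hur} we collect the facts about the Hurewicz homomorphism that are needed later. In \S \ref{main} we define the complex $X$ and compute $\pi_n(X)$. Its cubical and simplicial models are built in \S \ref{comb}. In \S \ref{app} we turn graphs and Turing machines into rewriting systems and deduce Theorems A and B.

\section{The Hurewicz Homomorphism at Large Primes}\label{hur}

In this section we give a criterion for a single homotopy group of a suspension to agree with the corresponding homology group. The two lemmas which lead to it are of a kind familiar from tame homotopy theory \cite{Dwy79}, and we include their proofs for completeness.

Throughout the paper $p$ is an odd prime, and homology has integer coefficients unless others are shown. We call a simply connected space {\it $p$-torsion} if its reduced homology groups are finite $p$-groups. By \cite{Ser53}, this holds if and only if its homotopy groups are finite $p$-groups. For such a space $K$ and $i\geq 1$, the universal coefficient theorem gives
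\begin{equation}\label{uct}
H_{i+1}(K;\F)=0\ \Longrightarrow\ H_i(K)=0 .
\end{equation}

\subsection{Loop spaces}

Let $\SP^rY$ be the $r$-fold symmetric product of a pointed, simply connected complex $Y$. By the Dold--Thom theorem \cite{DT58}, the map $\pi_i(Y)\to\pi_i(\SP^\infty Y)$ is the Hurewicz homomorphism. By \cite[12.11]{DP61}, the map $\pi_i(\SP^rY)\to\pi_i(\SP^\infty Y)$ is an isomorphism for $r\geq 2$ and $i\leq 2r$.

\begin{lemma}\label{inj}
Let $Z$ be a $2$-connected complex of finite type. Then the Hurewicz homomorphism $\pi_i(\Omega Z)\otimes\Z_{(p)}\to H_i(\Omega Z;\Z_{(p)})$ is injective for $0<i<p$.
\end{lemma}

\begin{proof}
Let $Y\simeq\Omega Z$ be the realization of a pointed simplicial set, and put $r=p-1$. We form symmetric products and smash powers of $Y$ and then localize all spaces at $p$. In view of the results just recalled, it suffices to show that $Y\to \SP^rY$ has a left homotopy inverse.

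We use the method of splitting a suspension by self-maps (cf. \cite{Coh76}). Let $2\leq j\leq r$. The symmetric group $\Sym_j$ acts on $N=\tH_*(\Sigma Y^{\wedge j})$, and $\epsilon=\frac1{j!}\sum_\sigma\sigma$ is an idempotent operator on $N$. Adding self-maps along the suspension coordinate, we realize $j!\,\epsilon$ and $j!\,(1-\epsilon)$ by self-maps of $\Sigma Y^{\wedge j}$. Their mapping telescopes $T_j$ and $T_j'$ have reduced homology $\epsilon N$ and $(1-\epsilon)N$. The sum $\Sigma Y^{\wedge j}\to T_j\vee T_j'$ of the two inclusions is a homology isomorphism, and so an equivalence. Its inverse restricts to a map $T_j\to\Sigma Y^{\wedge j}$ which carries $\tH_*(T_j)$ isomorphically onto $\epsilon N$. As $j!$ is invertible, the composite
$$T_j\longrightarrow\Sigma Y^{\wedge j}\longrightarrow\Sigma(Y^{\wedge j}/\Sym_j)=\Sigma(\SP^jY/\SP^{j-1}Y)$$
is a homology isomorphism. It lifts to $\Sigma \SP^jY$, because the quotient map $\Sigma (Y^j)\to\Sigma Y^{\wedge j}$ has a right homotopy inverse. By induction on $j$ and the five lemma, these lifts give an equivalence
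$$\Sigma Y\vee T_2\vee\cdots\vee T_r\longrightarrow\Sigma \SP^rY .$$
Hence the evaluation map $\Sigma Y\to Z$ extends over $\Sigma \SP^rY$. The adjoint of this extension is the required map $\SP^rY\to\Omega Z\simeq Y$.
\end{proof}

\subsection{Suspensions}

\begin{lemma}\label{surj}
Let $K$ be a $p$-torsion space and $3\leq m<p$. Then the Hurewicz homomorphism $\pi_{m+1}(\Sigma K)\to H_{m+1}(\Sigma K)$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $K$ is a CW complex of finite type, and we may tensor all groups with $\Z_{(p)}$. Let $L\subset L'$ be the skeleta of dimensions $m-1$ and $m$. Both are simply connected. Every class in $H_m(K)$ comes from some $z\in H_m(L')$. Let $\bar z$ be the image of $z$ in $H_m(L',L)\cong\pi_m(L',L)$. The element $\partial\bar z\in\pi_{m-1}(L)$ has trivial Hurewicz image, and so does its image in $\pi_{m-1}(\Omega\Sigma L)$. By Lemma \ref{inj} the latter image is zero. That is, the suspension of $\partial\bar z$ vanishes.

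Therefore $\Sigma\bar z\in\pi_{m+1}(\Sigma L',\Sigma L)$ lifts to $\pi_{m+1}(\Sigma L')$. Since the map $H_{m+1}(\Sigma L')\to H_{m+1}(\Sigma L',\Sigma L)$ is injective, the Hurewicz image of the lift is the suspension of $z$.
\end{proof}

\begin{prop}\label{gap}
Let $\Lambda$ be a set of positive integers which is closed under addition, and let $3\leq m<p$ be such that $m+1\notin\Lambda$. Let $K$ be a $p$-torsion space such that $\tH_i(K;\F)=0$ whenever $i\leq m$ and $i\notin\Lambda$. Then
$$\pi_{m+1}(\Sigma K)\cong H_m(K).$$
\end{prop}

\begin{proof}
Lemma \ref{inj} and the James splitting \cite{Jam55} give an injection of finite $p$-groups
$$\pi_{m+1}(\Sigma K)\longrightarrow H_m(\Omega\Sigma K)\cong\bigoplus_{j\geq1}H_m(K^{\wedge j}).$$
Let $j\geq 2$. In a non-zero product of $j$ homogeneous classes of $\tH_*(K;\F)$ with total degree $m+1$, every factor would have degree at most $m$, and hence degree in $\Lambda$. This is impossible as $m+1\notin\Lambda$. Thus $H_{m+1}(K^{\wedge j};\F)=0$, and $H_m(K^{\wedge j})=0$ by \eqref{uct}. It follows that the order of $\pi_{m+1}(\Sigma K)$ is at most that of $H_m(K)$. The surjection of Lemma \ref{surj} is therefore an isomorphism.
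\end{proof}

\section{Homotopy Groups from Rewriting Systems}\label{main}

In this section we prove part (a) of Theorem C. We attach a complex to a rewriting system and fibre it over a product of two wedges of Moore spaces. The homology of the fibre is expressed in terms of the configuration graphs. Proposition \ref{gap} is then applied to both the base and the fibre.

\subsection{The complex of a rewriting system}

\begin{defn}\label{rewriting}
A {\it rewriting system} $\RR$ consists of disjoint non-empty finite sets $\Gamma$ of {\it letters} and $Q$ of {\it states}, and a finite set $E$ of {\it rules}. To each rule $e$ are assigned two words
$$x_e\,q_e\quad\text{and}\quad q_e'\,y_e\qquad(x_e,y_e\in\Gamma,\ \ q_e,q_e'\in Q).$$
Different rules may be assigned the same words. We write $|\RR|=|\Gamma|+|Q|+|E|$.

For $l\geq0$ the {\it configuration graph} $\GG_l$ has as vertices the words $uqv$, where $q\in Q$ and $u,v$ are words in $\Gamma$ with $|u|+|v|=l$. It has an edge $(u,e,v)$ for each rule $e$ and each pair of words with $|u|+|v|=l-1$. This edge joins $ux_eq_ev$ to $uq_e'y_ev$.
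\end{defn}

Let $P^d=S^{d-1}\cup_pe^d$ be the Moore space with top cell in dimension $d$. Fix an integer $a\geq4$ and put
$$A=P^a,\qquad A'=P^{2a}.$$
We isolate the property of the generalized Whitehead product that we use, so that it may be represented in different ways later.

\begin{defn}\label{whitehead}
A {\it Whitehead map} is a pointed map $\omega:J\to S\vee S'$ of finite complexes, where $S\simeq\Sigma A$, $S'\simeq\Sigma A'$ and $J\simeq\Sigma(A\wedge A')$, such that the inclusion $S\vee S'\to S\times S'$ extends to a homotopy equivalence $(S\vee S')\cup_\omega CJ\to S\times S'$.
\end{defn}

Choose a Whitehead map and form the spaces
$$W=\bigvee_\Gamma S,\qquad B=W\times W,\qquad X_0=B\vee\bigvee_QS',\qquad D=\bigvee_EJ .$$
For $x\in\Gamma$, let $\alpha_x,\beta_x:S\to B$ be the inclusions of the summand $x$ of the first and of the second factor. For $q\in Q$, let $\gamma_q:S'\to X_0$ be the inclusion of the summand $q$. Define $f^0,f^1:D\to X_0$ on the summand $e$ by
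$$f^0_e=(\alpha_{x_e},\gamma_{q_e})\circ\omega,\qquad f^1_e=(\beta_{y_e},\gamma_{q_e'})\circ\omega .$$
Write $\Cyl$ for the double mapping cylinder and $\nabla$ for the fold map. The {\it complex of $\RR$} is
\begin{equation}\label{defX}
X=\Cyl\big(X_0\xleftarrow{\ (f^0,f^1)\ }D\vee D\xrightarrow{\ \nabla\ }D\big).
\end{equation}
It is simply connected by van Kampen's theorem. Up to homotopy, it is obtained from $X_0$ by attaching the reduced cylinder $D\wedge I_+$ along $f^0$ and $f^1$. In the rest of this section only the homotopy type of $X$ matters, and so we assume that $S=\Sigma A$, $S'=\Sigma A'$ and $J=\Sigma(A\wedge A')$.

\subsection{Homology of the fibre}

The effect of a cell attachment on a homotopy fibre is well known (cf. \cite{Gra88,BT22}). We express it by means of the Borel construction. Let $G$ be the realization of a simplicial group and $Z$ a pointed $G$-space. The space $Z_{hG}=EG\times_GZ$ fibres over $BG$ with fibre $Z$, and the base point of $Z$ gives a section. Thus $BG\vee Z$ lies in $Z_{hG}$, and the two inclusions give
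\begin{equation}\label{split}
\pi_i(Z_{hG})\cong\pi_i(BG)\oplus\pi_i(Z)\qquad(i\geq2).
\end{equation}

\begin{lemma}\label{borel}
\textup{(a)} For a pointed complex $L$, the inclusion $BG\vee L\to(G_+\wedge L)_{hG}$ is a weak equivalence. It is natural in $G$ and $L$.\\
\textup{(b)} Let $(L',L)$ be a pointed CW pair and $g:L\to Z$ a pointed map. Let $Z'$ be obtained by attaching $G_+\wedge L'$ to $Z$ along the equivariant extension of $g$. Then $Z_{hG}\cup_gL'\to Z'_{hG}$ is a weak equivalence.
\end{lemma}

\begin{proof}
We have $(G_+\wedge L)_{hG}=(EG\times L)\cup_{EG}BG$, and (a) follows as $EG$ is contractible. The source in (b) is the pushout of $Z_{hG}\leftarrow BG\vee L\to BG\vee L'$. The target is the pushout of $Z_{hG}\leftarrow(G_+\wedge L)_{hG}\to(G_+\wedge L')_{hG}$. Now apply (a) and the gluing lemma.
\end{proof}

Let $G_0$ and $G$ be the realizations of Kan's loop groups of $\Sigma A$ and $B$. This construction is functorial. We therefore have homomorphisms $\alpha_x,\beta_x:G_0\to G$, which induce the maps of the same name under the equivalences $BG_0\simeq\Sigma A$ and $BG\simeq B$. Put
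$$V=\tH_*(A;\F),\qquad V'=\tH_*(A';\F).$$
The space $V$ has one basis element in each of the degrees $a-1$ and $a$, and $V'$ has one in each of the degrees $2a-1$ and $2a$. By the Bott--Samelson theorem \cite{BS53}, $H_*(G_0;\F)$ is the tensor algebra $T(V)$, and
\begin{equation}\label{defU}
U:=H_*(G;\F)=T\Big(\bigoplus_{x\in\Gamma}V_x\Big)\otimes T\Big(\bigoplus_{x\in\Gamma}V_x\Big).
\end{equation}
Here $V_x$ is a copy of $V$. If $t_x\in V_x$ corresponds to $t\in V$, then $\alpha_x$ sends $t$ to $t_x\otimes1$ and $\beta_x$ sends it to $1\otimes t_x$.

By Lemma \ref{borel}(a), the homotopy fibre of the projection $\Sigma A\vee\Sigma A'\to\Sigma A$ is $G_{0+}\wedge\Sigma A'$.

\begin{lemma}\label{lift}
There is a map $\theta:A\wedge A'\to G_{0+}\wedge A'$ whose suspension is a lift of $\omega$ to this fibre. In homology with coefficients in $\F$, the map $\theta$ carries $\tH_*(A\wedge A';\F)$ isomorphically onto the summand $V\otimes V'$ of $T(V)\otimes V'$.
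\end{lemma}

\begin{proof}
The map $\omega$ is null-homotopic in $\Sigma A\times\Sigma A'$. So its projection to $\Sigma A$ is null-homotopic, and it has a lift. The space $G_{0+}\wedge A'$ is $(2a-2)$-connected, while $A\wedge A'$ has dimension $3a\leq4a-3$. By Freudenthal's theorem the lift is homotopic to a suspension $\Sigma\theta$.

The reduced homology of $A\wedge A'$ lies in degrees $3a-2$ to $3a$. In these degrees $T(V)\otimes V'$ coincides with $V\otimes V'$, as $a\geq4$. Hence $\theta_*$ takes values in $V\otimes V'$. Both spaces have dimension $4$, and it remains to prove surjectivity.

Let $Z$ be the mapping cone of the equivariant extension $G_{0+}\wedge J\to G_{0+}\wedge\Sigma A'$ of $\Sigma\theta$. Lemma \ref{borel} and Definition \ref{whitehead} give
$$Z_{hG_0}\simeq(\Sigma A\vee\Sigma A')\cup_\omega CJ\simeq\Sigma A\times\Sigma A' .$$
Under this equivalence the section and the map $\Sigma A'\to Z\to Z_{hG_0}$ become the inclusions of the two factors. Comparing with \eqref{split}, we find that $\Sigma A'\to Z$ is a weak equivalence. So $Z$ has no homology above degree $2a+1$, and $V\otimes V'$ lies in the image of the $T(V)$-linear extension of $\theta_*$. This extension sends $V^{\otimes l}\otimes\tH_*(A\wedge A';\F)$ into $V^{\otimes(l+1)}\otimes V'$. Therefore $V\otimes V'$ lies in the image of $\theta_*$ itself.
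\end{proof}

Consider the $G$-spaces
$$Z_0=G_+\wedge\bigvee_QA',\qquad Z_1=G_+\wedge\bigvee_E(A\wedge A').$$
Let $\phi^0:Z_1\to Z_0$ be the $G$-map whose restriction to the summand $e$ is the composite of $\theta$ with the map $G_{0+}\wedge A'\to Z_0$ given by $\alpha_{x_e}$ and the summand $q_e$. Define $\phi^1$ in the same way from $\beta_{y_e}$ and $q_e'$. Let $F$ be the $G$-space obtained by attaching $Z_1\wedge I_+$ to $Z_0$ along $\phi^0$ and $\phi^1$. With any coefficients there is an exact sequence
\begin{equation}\label{les}
\cdots\to\tH_i(Z_1)\xrightarrow{\ \phi^0_*-\phi^1_*\ }\tH_i(Z_0)\to\tH_i(F)\to\tH_{i-1}(Z_1)\to\cdots .
\end{equation}

\begin{prop}\label{fibre}
The space $F$ is $p$-torsion, and for $i\geq2$ we have
$$\pi_i(X)\cong\pi_i(W)\oplus\pi_i(W)\oplus\pi_i(\Sigma F).$$
\end{prop}

\begin{proof}
The spaces $Z_0$ and $Z_1$ are simply connected, and hence so is $F$. The reduced integral homology groups of $A'$ and $A\wedge A'$ are annihilated by $p$, and the homology of $G$ is of finite type. Since the K\"unneth sequence splits,
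\begin{equation}\label{exponent}
\tH_i(Z_0)\ \text{and}\ \tH_i(Z_1)\ \text{are finite groups annihilated by }p.
\end{equation}
By \eqref{les}, $F$ is $p$-torsion.

Lemma \ref{borel}(a) identifies $(\Sigma Z_0)_{hG}$ with $X_0$. By its naturality and the choice of $\theta$, the restrictions of $\Sigma\phi^0$ and $\Sigma\phi^1$ to $D\subset G_+\wedge D=\Sigma Z_1$ become homotopic to $f^0$ and $f^1$. Lemma \ref{borel}(b), for the pair $(D\wedge I_+,D\vee D)$, now shows that $(\Sigma F)_{hG}$ is weakly equivalent to $X$. The formula follows from \eqref{split}.
\end{proof}

\begin{theorem}\label{homfibre}
There is an isomorphism of graded vector spaces
$$\tH_*(F;\F)\cong\bigoplus_{l\geq0}V^{\otimes l}\otimes V'\otimes H_*(\GG_l;\F).$$
\end{theorem}

\begin{proof}
Identify $\tH_*(A\wedge A';\F)$ with $V\otimes V'$ by means of $\theta_*$. Then $\partial=\phi^0_*-\phi^1_*$ is the map of left $U$-modules
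$$\partial:\bigoplus_{e\in E}U\otimes V\otimes V'\longrightarrow\bigoplus_{q\in Q}U\otimes V'$$
given by
\begin{equation}\label{boundary}
\partial\,[\xi\otimes t\otimes t']_e=[\xi\cdot(t_{x_e}\otimes1)\otimes t']_{q_e}-[\xi\cdot(1\otimes t_{y_e})\otimes t']_{q_e'} ,
\end{equation}
where a subscript on a bracket indicates the summand. For words $u=x_1\cdots x_i$ and $v=y_1\cdots y_j$ put
$$U_{u,v}=(V_{x_1}\cdots V_{x_i})\otimes(V_{y_j}\cdots V_{y_1}),$$
noting that the second word is reversed. By \eqref{defU}, $U$ is the direct sum of these subspaces. Thus the target of $\partial$ has one summand $U_{u,v}\otimes V'$ for each vertex $uqv$ of the graphs $\GG_l$. The source has one summand $U_{u,v}\otimes V\otimes V'$ for each edge $(u,e,v)$. Right multiplication by $V_x\otimes1$ takes $U_{u,v}$ to $U_{ux,v}$, and right multiplication by $1\otimes V_y$ takes it to $U_{u,yv}$. Hence the two terms of \eqref{boundary} map the summand of an edge to the summands of its two ends.

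The summand of a vertex of $\GG_l$ has one factor $V$ for each of its $l$ letters. Identify it with $V^{\otimes l}\otimes V'$ by arranging these factors in the order of the letters, using the Koszul sign rule. Do the same for an edge $(u,e,v)$, placing its extra factor $V$ between those of $u$ and those of $v$. Each of the two multiplication maps in \eqref{boundary} is a permutation of tensor factors, taken with its Koszul sign, and it respects the positions just assigned. As the Koszul rule defines an action of the symmetric group, both maps become the identity of $V^{\otimes l}\otimes V'$.

It follows that $\partial$ is the direct sum over $l$ of the maps $\mathrm{id}\otimes\partial_l$, where $\partial_l$ is the cellular boundary map of $\GG_l$. The theorem follows from \eqref{les}.
\end{proof}

\subsection{The homotopy group above a band}

\begin{theorem}\label{htpy}
Let $k\geq2$ and suppose that $\GG_l$ is a forest for all $l<k$. Take $a=k+6$ and $n=(k+2)a+1$, and let $p>n$ be a prime. Then the homotopy groups of $X$ are finite $p$-groups and
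$$\pi_n(X)\cong H_1(\GG_k;\Z/p).$$
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{fibre}. Put $m=n-1=(k+2)a$. For $w\geq1$, call the set of integers from $w(a-1)$ to $wa$ the {\it $w$-th band}, and let $\Lambda$ be the union of the bands. This set is closed under addition. The $(k+2)$-nd band ends at $m$, and the next one begins at $(k+3)(a-1)=m+3$. Thus $m+1$ and $m+2$ are not in $\Lambda$.

The mod $p$ reduced homology of $\bigvee_\Gamma A$ lies in the first band. Proposition \ref{gap} gives
\begin{equation}\label{base}
\pi_n(W)\cong H_m\Big(\bigvee_\Gamma A\Big)=0 .
\end{equation}

Next consider $F$. The space $V^{\otimes l}\otimes V'$ is concentrated in the $(l+2)$-nd band, and it is one-dimensional in the top degree $(l+2)a$. We examine the summands in Theorem \ref{homfibre}. If $l<k$, then $H_1(\GG_l;\F)=0$ and the summand lies in the $(l+2)$-nd band. If $l>k$, it lies in degrees at least $m+3$. If $l=k$, it lies in the $(k+2)$-nd band, except for one copy of $H_1(\GG_k;\F)$ in degree $m+1$. Consequently $F$ satisfies the hypothesis of Proposition \ref{gap}, and
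\begin{equation}\label{top}
H_{m+1}(F;\F)\cong H_1(\GG_k;\F),\qquad H_{m+2}(F;\F)=0 .
\end{equation}
Combining Proposition \ref{fibre}, equation \eqref{base} and Proposition \ref{gap}, we obtain
$$\pi_n(X)\cong\pi_n(\Sigma F)\cong H_m(F).$$

It remains to identify this group. The mod $p$ reduced homology of $Z_0$ is a sum of copies of the spaces $V^{\otimes l}\otimes V'$, so it vanishes in degree $m+1$. By \eqref{uct} we have $H_m(Z_0)=0$. Now \eqref{les} embeds $H_m(F)$ in $H_{m-1}(Z_1)$, and \eqref{exponent} shows that $H_m(F)$ is annihilated by $p$. Also $H_{m+1}(F)=0$, by \eqref{top} and \eqref{uct}. The universal coefficient theorem therefore gives
$$H_m(F)\cong\mathrm{Tor}(H_m(F),\F)\cong H_{m+1}(F;\F)\cong H_1(\GG_k;\F),$$
as required.
\end{proof}

\section{Combinatorial Models}\label{comb}

In this section we prove part (b) of Theorem C. The complex $X$ is assembled from Moore spaces by products, wedges and double mapping cylinders. We describe these operations for cubical sets and for posets, and then count cells.

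\subsection{Cubical sets and posets}

Our cubical sets have face and degeneracy operators, and no further structure. A finite cubical set is encoded by listing its non-degenerate cubes and expressing each of their faces as a (possibly trivial) degeneracy of a cube in the list. A map is encoded by its values on non-degenerate cubes. The realization is a CW complex with one cell for each non-degenerate cube.

By the product of cubical sets we mean the geometric product, whose non-degenerate cubes are the pairs of non-degenerate cubes of the factors. Its realization is the product of the realizations. Wedges are formed at a base vertex, and $\Cyl(K_1\leftarrow K_0\to K_2)$ is formed by gluing the product of $K_0$ and the $1$-cube to $K_1$ and $K_2$. All three operations can be performed in polynomial time.

A finite poset $K$ stands for its order complex, the simplicial complex whose simplices are the non-empty chains of $K$. The product of posets realizes the product of spaces. Base points will always be minimal elements, so that identifying them realizes the wedge. For order preserving maps $g_i:K_0\to K_i$ ($i=1,2$), define $\Cyl(K_1\leftarrow K_0\to K_2)$ to be the disjoint union of the three posets with the additional relations
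$$y<x\qquad\text{for }x\in K_0,\ y\in K_i\text{ with }y\leq g_i(x).$$
Its order complex is the union of those of $K_0\cup K_1$ and $K_0\cup K_2$ along that of $K_0$. The map $g_i$ extends by the identity to a retraction of $K_0\cup K_i$ onto $K_i$. This retraction is pointwise below the identity, and so is a homotopy equivalence. Hence this poset is a natural model of the homotopy pushout.

Let $\nu(K)$ be the number of chains of $K$, including the empty one, and $h(K)$ the largest size of a chain. The function $\nu$ is subadditive on wedges, and
\begin{equation}\label{chains}
\begin{aligned}
\nu\big(\Cyl(K_1\leftarrow K_0\to K_2)\big)&\leq\nu(K_0)\big(\nu(K_1)+\nu(K_2)\big),\\
\nu(K\times K')&\leq3^{h(K)+h(K')}\,\nu(K)\,\nu(K').
\end{aligned}
\end{equation}
For the second inequality, observe that a chain in a product is determined by its two projections and by a record, at each step, of which coordinates increase.

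\subsection{The size of the complex}

\begin{theorem}\label{models}
Let $a$ and $n$ be as in Theorem \ref{htpy}, and let $p$ be the least prime greater than $n$. Given $\RR$ and $k$, one can construct a cubical set in time $(k|\RR|)^{O(1)}$, and a simplicial complex in time $(2^k|\RR|)^{O(1)}$, each of which has the homotopy type of the complex \eqref{defX} for some Whitehead map. Both have dimension $O(k)$.
\end{theorem}

\begin{proof}
The construction is the same for cubical sets and for posets. Note that $p\leq2n=O(k^2)$. Begin with a $2$-dimensional model of $P^2$ with $O(p)$ cells. As a cubical set we may take the mapping cone of the covering of a circle with one edge by a circle with $p$ edges. As a poset we may take the face poset of a triangulation with $O(p)$ simplices.

The operation $K\mapsto\Cyl(*\leftarrow K\to*)$ realizes the suspension. It increases the number of non-degenerate cubes by $2$. For posets it adds $2$ elements and multiplies $\nu$ by $3$. Iterating it, we get models of $A$ and $A'$ of dimension $O(k)$. These have $O(k^2)$ non-degenerate cubes, or $O(k^2)$ elements and $2^{O(k)}$ chains. Now put
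$$C=\Cyl(A\xleftarrow{\ \mathrm{id}\ }A\to*),\qquad S=\Cyl(*\leftarrow A\to*).$$
Regard $A$ as the left end of $C$, and take the left end of $S$ as its base point. Then $C$ is contractible, and the evident map $(C,A)\to(S,*)$ induces a homotopy equivalence from the quotient space $C/A$ to $S$. Define $C'$ and $S'$ from $A'$ in the same way, and let
$$J=(C\times A')\cup(A\times C')\subset C\times C',$$
with a base point in $A\times A'$. For posets the two terms of this union are closed downwards, so that the order complex of $J$ is the union of their order complexes. In both cases $J$ has the homotopy type of the join $A*A'\simeq\Sigma(A\wedge A')$.

The map $C\times C'\to S\times S'$ restricts to $\omega:J\to S\vee S'$. It also induces a map
$$(S\vee S')\cup_\omega(C\times C')\longrightarrow S\times S'$$
of simply connected spaces. This is the identity on $S\vee S'$, and on the quotients by $S\vee S'$ it is the equivalence $C/A\wedge C'/A'\to S\wedge S'$. So it is a homology isomorphism, and hence a homotopy equivalence. Since $C\times C'$ is contractible, $\omega$ is a Whitehead map.

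Finally form $W$, $B$, $X_0$, $D$ and $X$ as in \S \ref{main}. The maps $f^0$, $f^1$ and $\nabla$ are maps of cubical sets, or of posets. Starting from $A$ and $A'$ we have used a bounded number of operations. Each is a product, a passage to a subobject, a double mapping cylinder, or a wedge of at most $|\RR|$ terms. Hence the cubical set and the poset are constructed in time $(k|\RR|)^{O(1)}$, and all dimensions are $O(k)$. By \eqref{chains} the poset has $(2^k|\RR|)^{O(1)}$ chains. They can be listed in time polynomial in their number, and this list is the required simplicial complex.
\end{proof}

\section{Applications to Complexity}\label{app}

In \S \ref{main} and \S \ref{comb} we reduced the detection of cycles in a configuration graph to the vanishing problem. We now produce rewriting systems whose cycles have a prescribed meaning. Some care is needed because $\GG_k$ contains all configurations, including those which occur in no intended computation.

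\subsection{Sweeping programs}

\begin{defn}
A {\it sweeping program} of width $k$ with $r\geq1$ passes consists of a finite alphabet $\Gamma$, a finite set $M$ with an element $\mu_0$, and partially defined maps
$$\tau_{i,j}:M\times\Gamma\to M\times\Gamma\qquad(1\leq i\leq r,\ 1\leq j\leq k),$$
given by tables. It computes a partially defined map $\Phi:\Gamma^k\to\Gamma^k$ as follows. The {\it memory} is initially $\mu_0$. For the pairs $(i,j)$ in lexicographic order, the memory and the $j$-th letter of the word are replaced by their image under $\tau_{i,j}$. If all these steps are defined, the final word is the value of $\Phi$.
\end{defn}

\begin{prop}\label{sweep}
From a sweeping program one can construct, in time polynomial in $r$, $k$, $|M|$ and $|\Gamma|$, a rewriting system such that $\GG_l$ is a forest for $l<k$ and the first Betti number of $\GG_k$ is the number of periodic orbits of $\Phi$.
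\end{prop}

\begin{proof}
Let $Q=(\Z/2rk)\times M$. Write a residue as $c=2k(i-1)+j-1$, with $1\leq i\leq r$ and $1\leq j\leq2k$. If $j\leq k$, introduce a rule
$$(c,\mu)\,y\ \longrightarrow\ x\,(c+1,\mu')$$
whenever $\tau_{i,j}(\mu,y)=(\mu',x)$. If $j>k$, introduce for all $x$ and $\mu$ a rule
$$x\,(c,\mu)\ \longrightarrow\ (c+1,\mu')\,x ,$$
where $\mu'=\mu_0$ if $c=2rk-1$ and $\mu'=\mu$ otherwise. Forgetting the arrows, we have a rewriting system.

The arrows orient $\GG_l$ so that at most one edge leaves each vertex. A connected component of such a graph has at most as many edges as vertices. It is thus either a tree, or has first Betti number $1$. In the latter case an edge leaves every vertex, and the component contains exactly one directed cycle. So the first Betti number of $\GG_l$ is the number of directed cycles.

The residue $c$ increases by $1$ along each edge. Hence a directed cycle contains a vertex with $c=0$, and the state at this vertex is $(0,\mu_0)$. In the following $k$ steps the state moves $k$ places to the right. This forces $l\geq k$. If $l=k$, the vertex must be $(0,\mu_0)\,v$ for some $v\in\Gamma^k$. A directed path of length $2rk$ starts at this vertex if and only if $\Phi(v)$ is defined, and it then ends at $(0,\mu_0)\,\Phi(v)$. Therefore the directed cycles of $\GG_k$ correspond bijectively to the periodic orbits of $\Phi$.
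\end{proof}

In the remaining statements $n=(k+2)(k+6)+1$, and $p$ is the least prime greater than $n$.

\subsection{Counting cliques}

\begin{theorem}\label{clique}
Given a graph with $N\geq2$ vertices and an integer $k\geq2$, one can construct in time $(2^kN)^{O(1)}$ a simply connected simplicial complex $X$ with $\pi_n(X)\cong(\Z/p)^c$, where $c$ is the number of $k$-cliques of the graph.
\end{theorem}

\begin{proof}
Let $\Gamma=M=\{1,\ldots,N\}$ be the vertex set, with $\mu_0=1$, and use $k-1$ passes. Put $\tau_{i,j}(\mu,y)=(\mu,y)$ for $j<i$, and $\tau_{i,i}(\mu,y)=(y,y)$. For $j>i$, put $\tau_{i,j}(\mu,y)=(\mu,y)$ if $\mu<y$ and $\mu$ is adjacent to $y$, and leave it undefined otherwise. Then $\Phi$ is defined exactly on the cliques listed in increasing order, and it fixes each of them. Apply Proposition \ref{sweep} and Theorems \ref{htpy} and \ref{models}.
\end{proof}

\subsection{Space bounded computations}

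Fix a deterministic Turing machine $\TT$. We assume that it has a read-only input tape with end markers, and a single work tape which is infinite in one direction.

\begin{theorem}\label{turing}
Given an input $w$ of length $N\geq2$ and integers $k\geq2$ and $b\geq1$, one can construct a $p$-torsion finite complex $X$ such that
$$\pi_n(X)\cong\left\{\begin{array}{rl}
\Z/p&\mbox{if $\TT$ accepts $w$ using at most $kb$ work cells},\\
0&\mbox{otherwise}.
\end{array}\right.$$
As a cubical set, $X$ is constructed in time $(2^bkN)^{O(1)}$. As a simplicial complex, it is constructed in time $(2^{b+k}N)^{O(1)}$.
\end{theorem}

\begin{proof}
Divide the first $kb$ work cells into $k$ blocks of length $b$. We record a configuration as a word of length $k$ in an alphabet $\Delta$. An {\it unmarked} letter records the contents of a block. A {\it marked} letter records in addition the state of $\TT$, the position of the work head in that block, and the position of the input head. The configurations are the words with exactly one marked letter, and $d=|\Delta|\leq2^{O(b)}N$. Let $z_0$ be the initial configuration.

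Put $\Gamma=\Delta\times\{0,\ldots,d-1\}$. A word in $\Gamma^k$ is a pair $(z,t)$, with $z\in\Delta^k$ and with $0\leq t<d^k$ written in base $d$, least significant digit first. When $z$ is a configuration, define
$$\Phi(z,t)=\left\{\begin{array}{ll}
(z_0,0)&\mbox{if $z$ is accepting},\\
(z',t+1)&\mbox{if $z$ is not accepting, has a successor $z'$, and $t+1<d^k$}.
\end{array}\right.$$
Here the successor is taken on input $w$ and is required to stay within the $kb$ cells. In all other cases $\Phi$ is undefined.

The map $\Phi$ is computed by a sweeping program with two passes and $|M|=O(kd)$. The first pass stores the marked letter and its position, and fails unless there is exactly one such letter. The stored data determine whether $z$ is accepting and whether it has a successor. Together with the $j$-th letter of $z$, they determine the $j$-th letter of the successor. The second pass either writes $(z_0,0)$, or fails for lack of a successor, or writes $z'$ while adding $1$ to $t$. The addition uses a carry bit in the memory and fails on overflow. The tables can be written down in time $(2^bkN)^{O(1)}$.

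As $t$ cannot increase indefinitely, every periodic orbit of $\Phi$ contains $(z_0,0)$. So there is at most one such orbit. There is one if and only if $\TT$ accepts $w$ within the allotted cells and in fewer than $d^k$ steps. The bound on the number of steps is automatic, since a run does not repeat a configuration before it first accepts. Now apply Proposition \ref{sweep} and Theorems \ref{htpy} and \ref{models}.
\end{proof}

\subsection{Lower bounds for the vanishing problem}

Each reduction below applies Theorem \ref{turing} to a machine which decides a language within a given amount of space. By exchanging acceptance and rejection, we may let the positive instances correspond either to $\pi_n(X)=0$ or to $\pi_n(X)\neq0$. The complexes produced are $p$-torsion, and $\pi_n(X)$ is $0$ or $\Z/p$.

\begin{theorem}\label{simplower}
The vanishing problem for simplicial complexes with $s$ simplices has the following properties.\\
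\textup{(a)} With parameter $n$ it is $\mathsf{W}[t]$-hard for every $t\geq 1$.\\
\textup{(b)} Under ETH it has no algorithm with running time $(s+n)^{o(\log(s+n))}$, and none with running time $f(n)\,s^{o(\sqrt n)}$ for a computable $f$.\\
\textup{(c)} It is hard for $\mathsf{DSPACE}(\log^2N)$ under polynomial time many-one reductions.
\end{theorem}

\begin{proof}
(a) It suffices to consider $t\geq2$. Deciding whether a $t$-normalized Boolean formula has a satisfying assignment with exactly $\kappa$ true variables is $\mathsf{W}[t]$-complete with parameter $\kappa$ (see \cite{DF99}). Such formulae have bounded depth. By trying all sets of $\kappa$ variables, the problem is decided in space $O(\kappa\log N)$. Apply Theorem \ref{turing} with $b=\lceil\log_2N\rceil$ and with $k$ a suitable constant multiple of $\kappa$. The reduction takes time $2^{O(\kappa)}N^{O(1)}$ and produces $n=\Theta(\kappa^2)$. It is therefore a parameterized reduction.

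(b) A $3$-CNF formula in $v$ variables without repeated clauses has length $v^{O(1)}$, and its satisfiability is decidable in space $O(v)$. Apply Theorem \ref{turing} with $k=b=\Theta(\sqrt v)$. The construction takes time $2^{O(\sqrt v)}$, so that $\log(s+n)=O(\sqrt v)$. An algorithm of the first kind would decide satisfiability in time $2^{o(v)}$, contrary to ETH.

The existence of a $\kappa$-clique in a graph is decidable in space $O(\kappa\log N)$. With $k$ and $b$ chosen as in (a), an algorithm of the second kind would decide it in time $g(\kappa)N^{o(\kappa)}$ for a computable $g$. By \cite{CHKX06}, no such algorithm exists under ETH.

(c) Apply Theorem \ref{turing} with $k=b=\Theta(\log N)$. The construction takes time $N^{O(1)}$.
\end{proof}

\begin{theorem}\label{cublower}
The vanishing problem for finite cubical sets is $\mathsf{PSPACE}$-hard under polynomial time many-one reductions.
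\end{theorem}

\begin{proof}
Suppose that $\TT$ decides a language using at most $N^c$ work cells for $N\geq2$, where $c$ is a positive integer. Apply Theorem \ref{turing} with $b=1$ and $k=N^c$. Both the cubical set and the unary expression of $n$ are produced in polynomial time.
\end{proof}

\begin{rmk}\label{dimension}
The growth of the dimension cannot be avoided in this construction. Suppose that $|\Gamma|\geq2$. By the Hilton--Milnor theorem, $\pi_*(\Sigma A^{\wedge w})$ is a summand of $\pi_*(W)$ for every $w\geq1$. As $p$ is odd, $A^{\wedge w}$ is a wedge of Moore spaces, and it has non-zero integral homology in every degree from $w(a-1)$ to $wa-1$ (see \cite{Nei10} for both facts). These intervals cover all integers from $(a-1)^2$ onwards. Hence every space which has $W$ as a retract has $\pi_i\neq0$ for all $i>(a-1)^2$.

A vanishing group in degree $n$ thus requires $a>\sqrt n$, and a simplicial complex of dimension $a$ has at least $2^a$ simplices. This is why a polynomial time reduction to simplicial complexes reaches only tapes of logarithmic length here, and why Theorem \ref{simplower} stops short of $\mathsf{NP}$-hardness. We do not know whether a non-contractible simply connected finite complex can have a vanishing homotopy group in a degree which is exponentially large in its dimension.
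\end{rmk}

\end{document}
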